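\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\uc}{\underline{\mathbf c}}
\newcommand{\ud}{\underline{\mathbf d}}
\newcommand{\mm}{\mathbf m}
\newcommand{\KK}{\widetilde K}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\toce}{\to_{\mathrm{ce}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\begin{document}
\title[Implication of cost functions on the c.e.\ sets]{Implication of cost functions\\ on the computably enumerable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies proved that every $\Delta^0_2$ set obeying a monotonic cost function $\cc$ obeys $\dd$ if and only if $\ud=O(\uc)$, and asked for a corresponding criterion for the c.e.\ sets. We treat this problem for the $h$-c.e.\ sets, for every nondecreasing computable bound $h$. If $h$ grows at least logarithmically, the criterion is $\ud=O(\uc+2^{-\KK}/h)$, where $\KK$ is a variant of prefix-free complexity. For every other $h$, and so for the c.e.\ sets, implication is $\Pi^0_4$-complete, and no criterion of this kind exists. For c.e.\ sets the criterion is still correct up to a logarithmic shift of the argument, and the logarithm is optimal. We also strengthen a result of Melnikov and Nies.
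\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Cost functions arose from the constructions of incomputable c.e.\ sets that are low for Martin-L\"of randomness \cite{KT} or $K$-trivial \cite{DHNS}. Obedience to cost functions now describes the $K$-trivial sets \cite{N05}, the c.e.\ strongly jump traceable sets \cite{GN}, and further classes and reducibilities \cite{GMNT,GNT}. Most sets built by this method are c.e. Yet the theorem that compares the strength of two cost functions concerns all $\Delta^0_2$ sets, and it is false for the c.e.\ sets. This paper determines what takes its place.

\subsection{Background on implication}
All our cost functions are monotonic, so we include this in the definition.

\begin{deff}[\cite{Nbook,N17}]
A \emph{cost function} is a computable function $\cc\colon\NN\times\NN\to\mathbb Q_{\ge0}$ such that $\cc(x,s)$ is nonincreasing in $x$, nondecreasing in $s$, zero for $x\ge s$, and $\uc(x)=\sup_s\cc(x,s)$ is finite. It has the \emph{limit condition} if $\lim_x\uc(x)=0$.

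A \emph{computable approximation} of $A$ is a computable sequence $\seq{A_s}$ of finite sets converging pointwise to $A$. At a stage $s$ with $A_s\ne A_{s-1}$ it pays $\cc(\min(A_s\triangle A_{s-1}),s)$. It \emph{obeys} $\cc$ if the total payment, its \emph{$\cc$-cost}, is finite. We write $A\models\cc$ if some computable approximation of $A$ obeys $\cc$, and $\cc\to\dd$ if $A\models\cc$ implies $A\models\dd$ for all $A$.
\end{deff}

\begin{thm}[Nies {\cite[Thm.\ 3.4]{N17}}]\label{thm:nies}
Suppose that $\cc$ has the limit condition. Then $\cc\to\dd$ if and only if $\ud=O(\uc)$.
\end{thm}

The separating set in Nies's proof changes many times at the same number. We ask what happens when the number of changes is limited.

\begin{deff}
Let $h\ge1$ be a computable function on $\NN$. An \emph{$h$-approximation} is a computable approximation with $A_0=\emptyset$ that changes at most $h(x)$ times at each $x$. Its limit is called \emph{$h$-c.e.} We write $\cc\to_h\dd$ if every $h$-c.e.\ set that obeys $\cc$ obeys $\dd$. For $h=1$ we write $\cc\toce\dd$.
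\end{deff}

Theorem~\ref{thm:nies} fails for $\toce$ because every c.e.\ set obeys $\dd$ when $\ud$ is summable. At the end of \cite[Section 3]{N17}, Nies raises the problem of finding an algebraic criterion for $\toce$. We know of two earlier results on it.
\begin{itemize}
\item[(a)] Melnikov and Nies (see \cite[Prop.\ 3.5]{N17}) showed, for cost functions with the limit condition, that $\cc\toce\dd$ fails if $\sum_x\ud(x)=\infty$ and $\sum\{\ud(x)\colon\ud(x)<N\uc(x)\}<\infty$ for every $N$. Nies hoped that a variant of this condition would be a criterion.
\item[(b)] Greenberg, Miller, Nies and Turetsky \cite{GMNT} built a cost function $\cc$ and a c.e.\ set that obeys $\cc$, but no longer does so once its first bit is deleted. Thus $\cc\toce\dd$ can fail when $\ud(x+1)=\uc(x)$, even though $\ud-\uc$ is then summable.
\end{itemize}

\subsection{Overview of the results}
Let $K$ denote prefix-free complexity. The error term in our criterion is given by the function
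\[ \KK(x)=\min\{k\in\NN\colon k+K(k\mid x)\ge K(x)\}. \]
It lies between $K(x)-\log\log x-O(1)$ and $K(x)$. For a function $g$ on $\NN$, call $\cc$ \emph{$g$-regular} if $\uc(x)=O(\uc(x+g(x)))$. Every cost function is $0$-regular. The main result is a dichotomy.

\begin{thm}\label{thm:main}
Let $h\ge1$ and $g\ge0$ be nondecreasing computable functions.
\begin{itemize}
\item[(i)] Suppose $\liminf_x h(x)(g(x)+1)/\log x>0$. Then for every $g$-regular cost function $\cc$ and every cost function $\dd$,
\[ \cc\to_h\dd\iff\ud(x)=O\Big(\uc(x)+\frac{2^{-\KK(x)}}{h(x)}\Big). \]
\item[(ii)] Suppose the $\liminf$ is $0$. Then the set of index pairs of $g$-regular cost functions $\cc,\dd$ with the limit condition such that $\cc\to_h\dd$ is $\Pi^0_4$-complete.
\end{itemize}
\end{thm}

We discuss three cases.

1. For $g=0$, part (i) is a criterion for all cost functions whenever $h$ grows at least logarithmically. Theorem~\ref{thm:nies} is its limiting case. Indeed, if $\uc>0$, then the error term is absorbed once $h\ge1/\uc$, and each set obeying $\cc$ is $h$-c.e.\ for some such $h$.

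2. For $g=0$ and $h=1$, part (ii) answers Nies's problem in the negative. The relation $r<\uc(x)$, for rational $r$, is uniformly decidable by $\emptyset'$. So no condition that is $\Sigma^0_3$ in the limit functions and $\emptyset'$ can characterize $\toce$. This covers all conditions of the same logical form as the one in Theorem~\ref{thm:nies}, or as the negation of the one in~(a). Any exact criterion needs as many quantifiers as the definition of $\toce$.

3. For $h=1$ and $g(x)=\lfloor\log(x+1)\rfloor$, part (i) gives a positive answer for $g$-regular $\cc$:
\[ \cc\toce\dd\iff\ud=O(\uc+2^{-\KK}). \]
Examples are the standard cost function for $K$-triviality, and any $\cc$ with $\uc(x)=(x+1)^{-a}$. By (ii) the logarithm cannot be lowered. By Proposition~\ref{prop:notK}, $\KK$ cannot be replaced by $K$.

Section~\ref{s:criterion} derives (i) from Theorem~\ref{thm:shift}, which has no regularity hypothesis. For c.e.\ sets it says that the criterion in case 3 always holds up to a logarithmic shift in the argument of $\uc$. In Section~\ref{s:sum} we prove a second result for arbitrary cost functions. Write $r_+=\max(r,0)$.

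\begin{thm}\label{thm:sum}
For all cost functions $\cc$ and $\dd$,
\[ \ud=O(\uc+2^{-K})\ \Longrightarrow\ \cc\toce\dd\ \Longrightarrow\ \exists N\ \sum_x(\ud(x)-N\uc(x))_+<\infty. \]
\end{thm}

The second implication strengthens (a). To separate $\cc$ from $\dd$, it is enough that for each $N$ the sum of $\ud(x)$ over the $x$ with $\ud(x)\ge N\uc(x)$ diverges; nothing is required of the other $x$. By Theorem~\ref{thm:main}(ii), which is proved in Section~\ref{s:complete}, neither implication can be reversed.

\section{Basics}

Logarithms are to base $2$. For a finite set $J$ let $h(J)=\sum_{x\in J}h(x)$. The \emph{level} of a real $0<r\le1$ is the number $k\ge1$ such that $2^{-k}<r\le2^{1-k}$. We view the $e$-th partial computable function $\Phi_e$ as a partial sequence of finite sets.

\subsection{Speed-ups}
A \emph{speed-up} of $\seq{A_s}$ is a sequence $\seq{A_{t_i}}_{i\in\NN}$, where $t_0<t_1<\cdots$ is computable. The next lemma is a form of the look-ahead method of \cite[Section 3]{N17}.

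\begin{lemma}\label{lem:speed}
Let $\seq{A_s}$ be a computable approximation of $A$. Passing to a speed-up does not increase its $\cc$-cost. If $A\models\cc$, then some speed-up with $t_0=0$ obeys $\cc$.
\end{lemma}
\begin{proof}
Let $x=\min(A_{t_i}\triangle A_{t_{i+1}})$. The speed-up pays $\cc(x,i+1)$, which is $0$ unless $x\le i$. Any approximation that changes at $x$ at a stage in $(t_i,t_{i+1}]$ pays at least this much at that stage. This proves the first statement. For the second, let $\seq{F_s}$ be an approximation of $A$ obeying $\cc$. For $i>0$ choose $t_i$ so that $A_{t_i}$ and $F_{t_i}$ agree on $[0,i]$, and apply the same remark to $\seq{F_s}$.
\end{proof}

The lemma has three consequences. An $h$-c.e.\ set obeying $\cc$ has an $h$-approximation obeying $\cc$. A set obeying $\cc$ and $\dd$ obeys $\cc+\dd$, as shown in \cite[Thm.\ 3.2]{N17}. Finally, ``$A\models\cc$'' is $\Sigma^0_3$ in indices for $\cc$ and for an approximation of $A$.

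Note also that if $A\models\cc$, then some approximation of $A$ has $\cc$-cost less than $1$: replace $A_s$ by $A_{s_0}$ for $s<s_0$, where $s_0$ is large.

\begin{lemma}\label{lem:mult}
If $\cc\to_h\dd$, then $\cc\to_{Nh}\dd$ for each $N\ge1$.
\end{lemma}
\begin{proof}
Take an $Nh$-approximation of $A$ obeying $\cc$. Deal its changes at each $x$ in turn to $N$ approximations that start with $\emptyset$. These are $h$-approximations, and they obey $\cc$ by monotonicity. So their limits obey $\dd$. The set $A$ is the symmetric difference of the limits, and the cost of a symmetric difference of approximations is at most the sum of their costs.
\end{proof}

\subsection{The error term}
Let $\mm(x)=2^{-K(x)}$ and $\mm(k\mid x)=2^{-K(k\mid x)}$. Their approximations $\mm_s$ are nondecreasing and eventually constant in $s$. We use the coding theorem (see \cite{DH,Nbook}) in the following form. If $f\ge0$ is left-c.e.\ and $\sum_xf(x)<\infty$, then $f=O(\mm)$. If $f\ge0$ is left-c.e.\ and $\sum_kf(k,x)\le1$ for all $x$, then $f(k,x)=O(\mm(k\mid x))$. In particular, $(x+1)^{-2}=O(\mm(x))$. Put
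\[ \eta_h(x)=2^{-\KK(x)}/h(x). \]

\begin{lemma}\label{lem:eta}
Let $P\subseteq\NN\times\NN$. Then $2^{-k}=O(\eta_h(x))$ for $(x,k)\in P$ if and only if
\[ h(x)\,2^{-k}\,\mm(k\mid x)=O(\mm(x))\quad\text{for }(x,k)\in P. \]
\end{lemma}
\begin{proof}
The function $k+K(k\mid x)$ changes by $O(1)$ when $k$ increases by $1$, and is $O(1)$ at $k=0$. Hence $\KK(x)+K(\KK(x)\mid x)=K(x)+O(1)$. Let $j=k-\lfloor\log h(x)\rfloor-\KK(x)$. Given $x$ and $j$, the numbers $k$ and $\KK(x)$ can be computed from each other. So their complexities given $x$ differ by $O(\log(|j|+2))$, and
\[ k-\log h(x)+K(k\mid x)-K(x)=j+O(\log(|j|+2)). \]
Thus both conditions say that $j$ is bounded below on $P$.
\end{proof}

\section{The criterion}\label{s:criterion}

Fix a computable $h\ge1$, not necessarily nondecreasing, and a rational $0<\epsilon\le1$. Let $\ell(x)=\lfloor\epsilon\log(x+1)\rfloor$. Write
\[ y\lhd x\quad\text{if}\quad y\le x\ \text{ and }\ \sum_{y<z\le x}h(z)\le\ell(y). \]
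Let $x^-$ be the least $y$ such that $y\lhd x$, and let $x^+$ be the greatest $z$ such that $x\lhd z$. If $h=1$, then $x^+=x+\ell(x)$ and $x^-\ge x-\ell(x)$.

\begin{thm}\label{thm:shift}
Let $\cc,\dd$ be cost functions.
\begin{itemize}
\item[(i)] If $\ud(x)=O(\uc(x^+)+\eta_h(x))$, then $\cc\to_h\dd$.
\item[(ii)] If $\cc\to_h\dd$, then $\ud(x)=O(\uc(x^-)+\eta_h(x))$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) from Theorem~\ref{thm:shift}]
Choose $\epsilon$ so that $\ell(y)<h(y)(g(y)+1)$ for all $y$. If $y\lhd x$, then $(x-y)h(y)\le\ell(y)$, and so $x\le y+g(y)$. Hence $\uc(x^-)$, $\uc(x)$ and $\uc(x^+)$ agree up to a constant factor when $\cc$ is $g$-regular.
\end{proof}

In the rest of this section we prove Theorem~\ref{thm:shift}. After scaling we may assume $\ud\le1$.

\subsection{Blocks}
About $\log x$ levels of cost matter at $x$. We therefore group numbers until they can change about $\log x$ times between them.

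\begin{lemma}\label{lem:blocks}
There is a computable partition of a final segment of $\NN$ into finite intervals $J_0<J_1<\cdots$, and a computable sequence of nonempty finite intervals $J_n^*$, such that with $w_n=h(J_n^*)$,
\begin{itemize}
\item[(B1)] $y\lhd x$ for all $y\in J_n^*$ and $x\in J_n$;
\item[(B2)] each number lies in $J_n^*$ for at most two $n$;
\item[(B3)] $h(J_n)+\log(\max J_n+2)=O(w_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with a large $a_0$. Given $a_i$, let $\lambda_i=\ell(a_i)/6$, and let $I_i=[a_i,a_{i+1})$ be shortest such that $h(I_i)\ge\lambda_i$. Then $a_{i+1}\le a_i+\lambda_i+1$. As $a_0$ is large, $0<\lambda_i\le\lambda_{i+1}\le2\lambda_i$. Call $z_i=\max I_i$ \emph{heavy} if $h(z_i)\ge\lambda_i$. Let $I_i'=I_i\setminus\{z_i\}$ if $z_i$ is heavy, and $I_i'=I_i$ otherwise. Then $h(I_i')<2\lambda_i$.

Each $i\ge1$ contributes at most two intervals $J$. If $I_i'\neq\emptyset$, take $J=I_i'$, with $J^*=\{z_{i-1}\}$ if $z_{i-1}$ is heavy and $J^*=I_{i-1}$ otherwise. If $z_i$ is heavy, take $J=J^*=\{z_i\}$.

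In the first case, $(y,x]\subseteq I_{i-1}'\cup I_i'$ for $y\in J^*$ and $x\in J$, and $h(I_{i-1}'\cup I_i')<6\lambda_{i-1}\le\ell(y)$. This gives (B1), which is trivial in the second case. (B2) is clear. For (B3), note that in both cases $h(J^*)\ge\lambda_{i-1}$ and $h(J)\le4h(J^*)$.
\end{proof}

\subsection{A look-ahead argument}

\begin{lemma}\label{lem:look}
Let $J_0<J_1<\cdots$ be a computable partition of a final segment of $\NN$ into finite intervals, and suppose $\seq{A_s}$ obeys $\cc$. For $s\le\infty$ let $c_n(s)=\cc(\max J_n,s)$, $d_n(s)=\dd(\min J_n,s)$, and
\[ p_n(s)=\sum\{d_n(u)\colon 0<u\le s,\ A_u\cap J_n\ne A_{u-1}\cap J_n\}, \]
where $s=\infty$ denotes the limit. Suppose there is $N$ such that for each $n$,
\[ d_n(\infty)<Nc_n(\infty)\quad\text{or}\quad p_n(\infty)+d_n(\infty)<N\mm(n). \]
Then $A\models\dd$.
\end{lemma}
\begin{proof}
Compute $t_0<t_1<\cdots$ such that $t_i>i$ and, for each $n\le i$,
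\[ \text{(a) } d_n(t_i)<Nc_n(t_i)\quad\text{or}\quad\text{(b) } p_n(t_i)+d_n(t_i)<N\mm_{t_i}(n). \]
We show that $\seq{A_{t_i}}$ obeys $\dd$. Suppose $x=\min(A_{t_i}\triangle A_{t_{i+1}})\le i$. Ignoring finitely many $i$, we have $x\in J_n$ for some $n\le i$. The cost of this change is $\dd(x,i+1)\le d_n(t_i)$. The original approximation changes at $x$ at some stage $u\in(t_i,t_{i+1}]$.

If (a) holds, the cost is at most $N\cc(x,u)$. So these changes cost at most $N$ times the $\cc$-cost of $\seq{A_s}$.

Now fix $n$ and consider the changes in $J_n$ for which (b) holds. For each of them, the stage $u$ contributes at least $d_n(t_i)$ to $p_n$. If $j$ is the index of the last one, they therefore cost at most $p_n(t_j)+d_n(t_j)\le N\mm(n)$ together. The sum over all $n$ is at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}(i)]
Suppose $\ud(y)\le b(\uc(y^+)+\eta_h(y))$ for all $y$. Let $\seq{A_s}$ be an $h$-approximation obeying $\cc$. We apply Lemma~\ref{lem:look} to the intervals of Lemma~\ref{lem:blocks}. It suffices to show that $p_n(\infty)+d_n(\infty)=O(\mm(n))$ for those $n$ with $d_n(\infty)>2bc_n(\infty)$.

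Let $k$ be the level of $d_n(\infty)$. For $y\in J_n^*$, (B1) gives $y\le\min J_n$ and $y^+\ge\max J_n$. So $d_n(\infty)\le bc_n(\infty)+b\eta_h(y)$, and hence $2^{-k}\le2b\eta_h(y)$. By Lemma~\ref{lem:eta},
\[ h(y)2^{-k}\mm(k\mid y)=O(\mm(y)). \]
By (B2), $n$ can be computed from $y$ and one more bit, so $\mm(k\mid n)=O(\mm(k\mid y))$. By (B2) and the coding theorem, $\sum_{y\in J_n^*}\mm(y)=O(\mm(n))$. Summing over $y$, we obtain
\begin{equation}\label{eq:block}
w_n2^{-k}\mm(k\mid n)=O(\mm(n)).
\end{equation}

First we bound $d_n(\infty)$. If $k\ge2\log(n+2)$, then $2^{-k}=O(\mm(n))$. Otherwise $1/\mm(k\mid n)=O(\log(n+2))=O(w_n)$ by (B3), and \eqref{eq:block} gives the same conclusion.

Next we bound $p_n(\infty)$. Let $r(j,n)$ be the number of stages $u$ at which $A\cap J_n$ changes and $d_n(u)$ has level $j$. Then $r$ is left-c.e., and $\sum_jr(j,n)\le h(J_n)$. By the coding theorem and (B3), $r(j,n)=O(w_n\mm(j\mid n))$. Moreover, $r(j,n)=0$ for $j<k$, and $\mm(k+i\mid n)=O((i+1)^2\mm(k\mid n))$. Hence
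\[ p_n(\infty)\le\sum_{i\ge0}r(k+i,n)2^{1-k-i}=O(w_n2^{-k}\mm(k\mid n))=O(\mm(n)).\qedhere \]
\end{proof}

\subsection{Task lists}
A \emph{task list} is an effectively enumerated list of triples $(q,y,k)$ of natural numbers. Repetitions are allowed and count as different entries. The \emph{weight} of an entry is $2^{-k}$. Think of it as a permission for strategy $q$ to change $A(y)$ once. The following lemma adapts the finite injury argument in Nies's proof of Theorem~\ref{thm:nies}.

\begin{lemma}\label{lem:task}
Suppose $\cc\to_h\dd$. Let a task list be given in which each $y$ is the middle component of $O(h(y))$ entries. Then there are $q,N\ge1$ and a c.e.\ set $U$ of entries, of finite total weight, that contains every entry $(q,y,k)$ such that
\[ N\uc(y)<2^{-k}<\ud(y). \]
\end{lemma}
\begin{proof}
We build $\seq{A_s}$ with $A_0=\emptyset$, and try to meet the requirements
\[ R_e\colon\ \Phi_e\text{ approximates }A\ \Rightarrow\ \Phi_e\text{ has $\dd$-cost at least }1. \]
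A \emph{run} of $R_e$ has a parameter $q$ and defines numbers $0=t_0<t_1<\cdots$.

\smallskip\noindent\emph{Construction.}
At stage $s>0$ visit $R_0,R_1,\dots$ in order. If $R_e$ has no run, start one with parameter $q=s$ and end the stage. Suppose its run has not stopped, has parameter $q$, and last defined $t_{i-1}$. Look for $t\in(t_{i-1},s]$ such that $\Phi_{e,s}(t)$ converges and agrees with $A_{s-1}$ on $[0,i]$. If there is one, let $t_i=t$, and look for the first unused entry $(q,y,k)$ listed so far such that
\[ q\le y\le i\quad\text{and}\quad 2^q\cc(y,s)<2^{-k}<\dd(y,t_i). \]
If it exists, \emph{use} it: change $A(y)$, cancel the runs of all $R_{e'}$ with $e'>e$, and end the stage. A run \emph{stops} once the entries it has used have total weight at least $1$.

\smallskip\noindent\emph{Verification.}
Suppose some run defines infinitely many $t_i$, and let $q$ be its parameter. The entries it uses form a c.e.\ set of weight at most $1$. Each entry is preceded by only finitely many others, so the run uses every entry $(q,y,k)$ with $y\ge q$ and $2^q\uc(y)<2^{-k}<\ud(y)$. Adding the finitely many entries with $y<q$, we obtain $U$ as required, with $N=2^q$.

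Assume for a contradiction that there is no such run. The set $A$ is $O(h)$-c.e. It obeys $\cc$, since the run with parameter $q$ incurs a cost of at most $2^{1-q}$. By induction each $R_e$ has a final run. If $\Phi_e$ approximates $A$, this run stops, for otherwise it would define every $t_i$. Suppose it uses $(q,y,k)$ when defining $t_i$. All runs started later have parameters greater than $y$, so they do not change $A(y)$. Hence $\Phi_e(t_i)$ and $\Phi_e(t_{i+1})$ differ at $y$; for the last entry used, take $t_{i+1}$ to be any sufficiently large number. So $\Phi_e$ pays at least $\dd(y,t_i)>2^{-k}$ in the interval $(t_i,t_{i+1}]$, and $R_e$ is met. Thus $A\not\models\dd$, contrary to Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}(ii)]
By (B3), fix an integer $C$ such that $h(J_n)\le Cw_n$ and $\log h(x)+2\log(x+1)\le Cw_n$ for all $n$ and $x\in J_n$. Let
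\[ D_s(n,k)=\sum_{x\in J_n}h(x)\mm_s(k\mid x),\qquad D(n,k)=\lim_sD_s(n,k). \]
For each $q\ge1$, each $n$, and each positive multiple $k\le Cw_n$ of $2^q$, list $\lceil2^{-q}D(n,k)\rceil$ entries $(q,y,k)$ with $y\in J_n^*$. We say that these entries are \emph{for $n$}. The number of entries for $n$ is at most
\[ \sum_{q\ge1}\big(2^{-q}h(J_n)+2^{-q}Cw_n\big)\le2Cw_n. \]
So we can choose the numbers $y$, as the entries appear, in such a way that each $y$ occurs in at most $2Ch(y)$ entries for $n$. By (B2), Lemma~\ref{lem:task} applies. It yields $q$, $N$ and $U$.

Let $a(n,k)$ be the number of entries $(q,y,k)$ for $n$ that are in $U$. For $x\in J_n$ let
\[ \nu(x,k)=\sup\{h(x)\mm_s(k\mid x)\colon D_s(n,k)\le2^qa(n,k)\}, \]
where $\sup\emptyset=0$. The condition on $s$ is c.e.\ and defines an initial segment of $\NN$ that depends only on $n$ and $k$. Hence $\nu$ is left-c.e., and $\sum_{x\in J_n}\nu(x,k)\le2^qa(n,k)$. Since $U$ has finite weight, the coding theorem gives
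\begin{equation}\label{eq:nu}
\sum_k2^{-k}\nu(x,k)=O(\mm(x)).
\end{equation}

Now let $x\in J_n$ and $\ud(x)>0$. Let $k$ be the least multiple of $2^q$ such that $2^{-k}<\ud(x)$. Then $k>0$ and $\ud(x)=O(2^{-k})$. We may assume $N\uc(x^-)<2^{-k}$, and by Lemma~\ref{lem:eta} it suffices to show $h(x)2^{-k}\mm(k\mid x)=O(\mm(x))$.

If $k>Cw_n$, this holds because $h(x)2^{-k}\le(x+1)^{-2}$. Suppose $k\le Cw_n$. By (B1), every $y\in J_n^*$ lies in $[x^-,x]$, so $N\uc(y)<2^{-k}<\ud(y)$. Thus all entries $(q,y,k)$ for $n$ are in $U$. It follows that $\nu(x,k)=h(x)\mm(k\mid x)$, and we apply \eqref{eq:nu}. The finitely many $x<\min J_0$ only affect the constant, since $\eta_h>0$.
\end{proof}

\section{Summable errors}\label{s:sum}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For the first implication, apply Lemma~\ref{lem:look} with $J_n=\{n\}$ to a computable enumeration obeying $\cc$. Its hypothesis holds because $p_n(\infty)\le d_n(\infty)$.

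For the second, assume that $\cc\toce\dd$ but $\sum_x(\ud(x)-N\uc(x))_+=\infty$ for all $N$. We may suppose $\ud\le4^{-2}$. For $N\ge1$ and $k\ge3$ let
\[ W_k^N=\{y\colon N\uc(y)<4^{-k}<\ud(y)\le4^{1-k}\}. \]
By monotonicity this is an interval. Each $y$ with $\ud(y)>4N\uc(y)$ is in some $W_k^N$, so
\begin{equation}\label{eq:div}
\sum_k4^{-k}\,\#W_k^N=\infty.
\end{equation}

Effectively assign disjoint residue classes $R_{q,N}\subseteq\NN$, of varying moduli, to the pairs $q,N\ge1$. For each pair we will list entries $(q,y,2k)$ with $y\in R_{q,N}$, at most one for each $y$, so that
\begin{equation}\label{eq:goal}
y\in W_k^N\ \text{ and }\ 4^{-k}>N\mm(y)\quad\text{for one of these entries.}
\end{equation}
This gives a contradiction. For let $q,N_0,U$ be obtained from Lemma~\ref{lem:task} for the combined list. By the coding theorem there is $N\ge N_0$ such that $4^{-k}\le N\mm(y)$ for all $(q,y,2k)\in U$. But the entry in \eqref{eq:goal} for the pair $q,N$ belongs to $U$.

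Fix $q,N$, and let $r_0<r_1<\cdots$ be the elements of $R_{q,N}$. A \emph{$k$-group} is a set $\{r_j\colon a2^k\le j<(a+1)2^k\}$, where $a\in\NN$; its \emph{mass} is $2^{-k}$. We label the $r_j$ by the van der Corput sequence: if $j=\sum_ij_i2^i$ in binary, let $\alpha(r_j)=\sum_ij_i2^{-i-1}$. For each $b<2^k$, a $k$-group has exactly one member with label in $[b2^{-k},(b+1)2^{-k})$. We select members by means of a clock $G_s$ that moves through the labels. We will check inductively that $G_s\le1/4$.

\smallskip\noindent\emph{Construction.}
Let $G_0=0$. At stage $s$, call a $k$-group \emph{current} if $4^{-k}<\dd(y,s)\le4^{1-k}$ for all its members $y$. Such groups are contained in $[0,s)$ and have $k\ge3$. The \emph{delegate} of a current $k$-group is its member $y$ corresponding to $b=\lfloor2^kG_s\rfloor+3<2^k$. List $(q,y,2k)$ unless it has been listed before. Call the group \emph{covered} if $4^{-k}\le N\mm_s(y)$.

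Look for the least $z\le s$ such that the covered groups contained in $[0,z]$ have total mass at least $4N$. If there is none, let $G_{s+1}=G_s$. Otherwise let $G_{s+1}$ be the least multiple of $2^{-z}$ greater than $G_s$. For each of these groups, charge its mass times $G_{s+1}-G_s$ to its delegate.

\smallskip\noindent\emph{Verification.}
If $y$ is the delegate of a $k$-group at stage $s$, then
\[ G_s+2\cdot2^{-k}<\alpha(y)<G_s+4\cdot2^{-k}. \]
Suppose $y$ was also the delegate of a $k'$-group at a stage $s'\le s$. Then $k'\ge k$ because $\dd(y,s')\le\dd(y,s)$. If $k'>k$, then $\alpha(y)<G_{s'}+2\cdot2^{-k}<\alpha(y)$. So $k'=k$, and $y$ occurs in only one entry.

Whenever $y$ is charged we have $k\le z$, and therefore
\[ [G_s,G_{s+1}]\subseteq[(b-3)2^{-k},(b-2)2^{-k}]. \]
The interval on the right depends only on $y$. So if $y$ is ever charged, its total charge is at most $4^{-k}\le N\mm(y)$. The charges up to stage $s$ add up to at least $4NG_{s+1}$. Hence $G_{s+1}\le1/4$.

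Since the clock is nondecreasing and bounded, $\lfloor2^kG_s\rfloor$ settles for each $k$. So a $k$-group contained in $W_k^N$ is eventually current with a fixed delegate. If \eqref{eq:goal} fails, each such group is covered at almost all stages. If $M$ is the modulus of $R_{q,N}$, the interval $W_k^N$ contains at least $2^{-k}\#W_k^N/M-2$ many $k$-groups. By \eqref{eq:div} their total mass, over all $k$, is infinite. So there is $z_0$ such that at almost all stages $z$ exists and $z\le z_0$. At each such stage the clock moves to a larger multiple of $2^{-z_0}$. This contradicts $G_s\le1/4$.
\end{proof}

\begin{cor}
Suppose that $\uc$ is computable. Then $\cc\toce\dd$ if and only if $\sum_x(\ud(x)-N\uc(x))_+<\infty$ for some $N$.
\end{cor}
\begin{proof}
The function $(\ud-N\uc)_+$ is left-c.e., so it is $O(\mm)$ if it is summable.
\end{proof}

\section{Sharpness of the criterion}\label{s:complete}

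Fix nondecreasing computable functions $h\ge1$ and $g\ge0$. We now build the cost functions ourselves. They will agree except on a few short intervals, where $\dd$ is temporarily much larger than $\cc$. A gap of this kind, between the costs of two adjacent numbers, is also behind the example (b) from \cite{GMNT}.

\subsection{Regions and slots}
Let $y_0=0$ and $y_{p+1}=y_p+g(y_p)+1$. \emph{Cell $p$} is the interval $[y_p,y_{p+1})$, and its \emph{capacity} is $h([y_p,y_{p+1}))$. If $x$ is in cell $p$, then $x+g(x)$ is in cell $p$ or $p+1$. The \emph{bump of height $\delta$ at $p$} is the function with value $\delta$ on the cells up to $p$, and value $2^{-j}\delta$ on cell $p+j$. At each stage we give finitely many bumps to $\cc$ and to $\dd$. For $x<s$, we let $\cc(x,s)$ be the maximum at $x$ of the bumps given to $\cc$ by the end of stage $s$, where $\max\emptyset=0$. We define $\dd$ in the same way.

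We will effectively lay out disjoint \emph{regions} $u=1,2,\dots$ from left to right. Region $u$ is a run of consecutive cells of equal capacity $\kappa$. It has further parameters $a,\Lambda\in\NN$ and a rational $0<\tau\le1$. We put
\[ \theta=2^{-u},\qquad L=u\kappa,\qquad M_l=2^{a+u(\Lambda-l)},\qquad\delta_l=\tau/M_l\qquad(l\le\Lambda). \]
Thus $M_{l+1}=\theta M_l$ and $\delta_l=\theta\delta_{l+1}$. The number $a$ is chosen first, so that $2^{-a}$ is at most the value $\theta\delta_0$ of each earlier region. The region begins with a buffer of $\lceil1/(\theta\delta_0)\rceil$ cells. This is followed by $M_0$ \emph{slots} of $3u$ cells each. The middle $u$ cells of a slot form its \emph{core}. So a slot has capacity $3L$ and its core has capacity $L$.

Let $l<\Lambda$, and consider a slot whose first cell is $p$. To \emph{open it in phase $l$} is to give $\dd$ the bump of height $\delta_l$ at $p+2u-1$, and to give $\cc$ the bumps of height $\delta_l$ at $p$ and of height $\theta\delta_l$ at $p+3u-1$. To \emph{close} it is to give $\cc$ the bump that was given to $\dd$. In each region the phases occur in increasing order. Within a phase slots are opened from left to right, each at most once. A slot is closed before the next opening in its region. ``Open at $s$'' refers to the end of stage $s$.

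\begin{lemma}\label{lem:slots}
Any effective construction that follows these rules has the following properties.
\begin{itemize}
\item[(i)] $\cc$ and $\dd$ are $g$-regular cost functions with the limit condition.
\item[(ii)] Let $y$ be in the core of a slot opened in phase $l$. Then $\cc(y,s)\le\theta\delta_l$ as long as the slot stays open, and $\dd(y,s)\ge\delta_l$ for all $s>y$ from the opening on.
\item[(iii)] Let $\beta$ be a bump given to $\dd$ by stage $s$, and let $x<s$. Then $\beta(x)\le\cc(x,s)$, unless $x$ lies in the slot whose opening produced $\beta$ and that slot has stayed open up to $s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each bump $\beta$ is nonincreasing, tends to $0$, and satisfies $\beta(x)\le2\beta(x+g(x))$. Region $u$ produces finitely many bumps, all of height at most $2^{-u}$.

(ii) The bound on $\dd$ is clear. Consider the bumps of $\cc$. Those from earlier regions are at most $\theta\delta_0$ at $y$ because of the buffer. Those from later regions have height at most $\theta\delta_0$ by the choice of their $a$. Those from this region either have height at most $\theta\delta_l$, or have height $\delta_l$ and sit at a cell $\le p$. The latter are at most $\theta\delta_l$ on the core.

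(iii) Outside the slot, $\beta$ agrees at each point with one of the two bumps given to $\cc$ at the opening. After the closing, $\beta$ itself is a bump of $\cc$.
\end{proof}

\subsection{The completeness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The limit condition is $\Pi^0_3$, and being a $g$-regular cost function is $\Sigma^0_3$. By Lemma~\ref{lem:speed}, $\cc\to_h\dd$ says that every $h$-approximation obeying $\cc$ has a speed-up obeying $\dd$. So the index set is $\Pi^0_4$.

For hardness, let a uniformly c.e.\ array $\seq{V_{i,j}}$ be given. We uniformly build $\cc,\dd$ such that
\begin{equation}\label{eq:red}
\cc\to_h\dd\iff\forall i\,\exists j\ [V_{i,j}\text{ is infinite}].
\end{equation}

\smallskip\noindent\emph{The regions.}
Let $\Lambda=4uL$ and $\tau=1/L$. Given $u$ and $a$, there is $C$ such that for every $\kappa$, region $u$ needs at most $2^{C\kappa}$ cells. We show that there is room for it beyond any given cell $p_0$. By hypothesis there are arbitrarily large $X$ such that
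\[ P:=h(X)(g(X)+1)\le\frac{\log X}{2C}. \]
At least $X/P-1$ cells are contained in $[0,X]$. Their capacities are nondecreasing and at most $P$. So some $\kappa\le P$ is the capacity of at least $(X/P-p_0-2)/P$ consecutive cells beyond $p_0$. For large $X$ this number exceeds $\sqrt X\ge2^{C\kappa}$. Hence the regions can be found by an effective search.

\smallskip\noindent\emph{The idea.}
For each $i$ we build a $(3i+1)h$-c.e.\ set $A^i$ obeying $\cc$, with requirements
\[ P_{i,e}\colon\ \Phi_e\text{ approximates }A^i\ \Rightarrow\ \Phi_e\text{ has $\dd$-cost at least }1. \]
The strategy for $P_{i,e}$ opens a slot and changes $A^i$ in its core. It must not let the first $i$ $h$-approximations gain much from the open slots. If one of them changes in many of these slots, the strategy retreats to those slots and raises the costs. The $i$ approximations can change only $3iL$ times in a slot, while $A^i$ can change $(3i+1)L$ times in its core. So they run out of changes first.

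Let $\seq{\Psi_n}$ be an effective list of partial computable sequences of finite sets that includes all $h$-approximations, where each $\Psi_n$ is defined on an initial segment of $\NN$ and changes at most $h(x)$ times at $x$. Let $t^n_0=1$, and let $t^n_{r+1}$ be the least stage greater than $t^n_r$ by which $\Psi_n(t^n_r)$ has converged. We say that $n$ \emph{hits} the slot $\sigma$ in phase $l$ and round $r$ if $\sigma$ is open in phase $l$ at $t^n_r$, the number $t^n_{r+2}$ is defined, and $\Psi_n(t^n_r)$ and $\Psi_n(t^n_{r+1})$ differ on $\sigma$. The hit is \emph{known} from stage $t^n_{r+2}$ on. Over all phases and rounds, $n$ hits a given slot at most $3L$ times.

\smallskip\noindent\emph{Construction.}
Each $A^i$ starts empty. At stage $s$, each $P_{i,e}$ with $i,e<s$ has a run. When a run is started, it is assigned a region $u>i$ never assigned before. Whenever a number enters some $V_{i,j}$ with $j\le e$, the run of $P_{i,e}$ is cancelled, its open slot (if any) is closed, and a new run is started.

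In phase $l$ a run works with a set $S$ of $M_l$ slots. It begins with phase $0$ and all the slots of its region. For each $\sigma\in S$ from left to right it performs the following steps, each taking at least one stage.
\begin{enumerate}
\item Open $\sigma$. Pick $y$ in its core at which $A^i$ has changed fewer than $(3i+1)h(y)$ times.
\item Wait for $t$ such that $\Phi_e(t)$ converges and agrees with the current $A^i$ at $y$. Here $t$ must exceed $y$, the stage of the opening, and all earlier numbers $t'$ from step (3). Then change $A^i(y)$.
\item Wait for $t'>t$ such that $\Phi_e(t')$ converges and agrees with the current $A^i$ at $y$. Then close $\sigma$.
\item Test whether there are $n<i$ and $j\ge1$ such that at least $\theta^jM_l$ slots of $S$ are each known to have been hit by $n$ at least $j$ times in this phase. If so, the phase \emph{fails with jump $j$}: go at once to phase $l+j$, with $M_{l+j}$ of those slots.
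\end{enumerate}
If all of $S$ is treated without failure, the phase \emph{succeeds}: go to phase $l+1$ with $M_{l+1}$ slots from $S$. When the run is told to go to a phase $\ge(3i+1)L$, it \emph{halts} instead.

\smallskip\noindent\emph{Verification.}
A run has at most $(3i+1)L\le\Lambda$ phases, and changes $A^i$ at most once per slot in each. So the number $y$ in step (1) exists, and $A^i$ is $(3i+1)h$-c.e. By Lemma~\ref{lem:slots}(ii), the changes in one phase have $\cc$-cost at most $M_l\theta\delta_l=\theta/L$. So those in region $u$ cost at most $4u2^{-u}$, and $A^i\models\cc$.

\begin{claim}\label{cl:win}
If some run of $P_{i,e}$ is never cancelled, then $P_{i,e}$ is met.
\end{claim}
Suppose $\Phi_e$ approximates $A^i$. No other run changes $A^i$ in this region, so every wait ends and the run halts. If there are failures, take a slot that witnesses the last one. The sets $S$ are nested, so it also witnesses all the earlier ones. The numbers $n<i$ hit it at most $3iL$ times altogether. Hence the jumps add up to at most $3iL$, and at least $L$ phases succeed.

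For each slot treated in phase $l$, the approximation $\Phi_e$ changes at $y$ in the interval $(t,t']$, and pays at least $\dd(y,t)\ge\delta_l$. These intervals are disjoint. So each successful phase costs $\Phi_e$ at least $M_l\delta_l=1/L$. This proves the claim.

\begin{claim}\label{cl:hits}
Give a hit in phase $l$ the value $\delta_l$. If region $u$ is assigned to a run of $P_{i,e}$ and $n<i$, then the hits by $n$ in region $u$ have total value at most $(8u+10)2^{-u}$.
\end{claim}
Fix a phase $l$, and let $s$ be the stage of its last test with a negative answer. The number of hits by $n$ in this phase that are known at $s$ is at most $\sum_{j\ge1}\theta^jM_l\le2\theta M_l$. At most two rounds $r$ satisfy $t^n_r\le s<t^n_{r+2}$, and each gives at most one hit in the region. At most one slot is opened in this phase after $s$, and it takes at most $3L$ hits. If there is no negative test, the phase opens at most one slot. So there are at most $2\theta M_l+5L$ hits, of total value at most $2\theta/L+5/M_l$. The sum over $l<\Lambda$ is at most $8u\theta+10\theta$. This proves the claim.

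\smallskip
We can now show \eqref{eq:red}. Suppose that for some $i$ all the $V_{i,j}$ are finite. Then each $P_{i,e}$ has a run that is never cancelled. By Claim~\ref{cl:win}, $A^i\not\models\dd$. So $\cc\to_h\dd$ fails by Lemma~\ref{lem:mult}.

Conversely, suppose that for each $i$ some $V_{i,j}$ is infinite. Let $\Psi_n$ be an $h$-approximation of a set $E$ that obeys $\cc$. Let $\dd'$ be the cost function formed from the bumps given to $\dd$ by the $P_{i,e}$ with $i\le n$, and let $\dd''$ be formed from the remaining bumps of $\dd$. Since $\dd\le\dd'+\dd''$, it suffices to show that $E$ obeys both.

All but finitely many runs of the $P_{i,e}$ with $i\le n$ are cancelled. So these runs leave only finitely many slots open forever. Outside those slots $\ud'\le\uc$ by Lemma~\ref{lem:slots}(iii), and inside them $\uc>0$. Thus $\ud'=O(\uc)$, and $E\models\dd'$ by Theorem~\ref{thm:nies}.

For $\dd''$ consider the speed-up $\seq{\Psi_n(t^n_r)}_{r\in\NN}$. Let $x$ be least such that $\Psi_n(t^n_r)$ and $\Psi_n(t^n_{r+1})$ differ at $x$. This change costs at most $\dd''(x,t^n_r)$. By Lemma~\ref{lem:slots}(iii), that number is bounded either by $\cc(x,t^n_r)$, or by the value of a hit by $n$ in round $r$ in a region assigned to some $P_{i,e}$ with $i>n$. The costs of the first kind add up to at most the $\cc$-cost of $\Psi_n$. Those of the second kind have a finite sum by Claim~\ref{cl:hits}. So $E\models\dd''$.
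\end{proof}

\subsection{The error term cannot be replaced by $2^{-K}$}
The functions $\KK$ and $K$ differ because $K(x)$ can be complex given $x$, as G\'acs discovered \cite{Gacs}. The following argument is related to the game proof of that fact by Bauwens and Shen \cite{BS}.

\begin{prop}\label{prop:notK}
Let $g(x)=\lfloor\log(x+1)\rfloor$. There are $g$-regular cost functions $\cc,\dd$ with the limit condition such that $\cc\toce\dd$, but $\ud$ is not $O(\uc+2^{-K})$.
\end{prop}
\begin{proof}
Use regions with $h=1$, $\Lambda=4^{u+1}$ and $\tau=\theta/L$. For fixed $u$ and $a$, a region needs $O(\kappa)$ cells. There are about $2^{\kappa-1}/\kappa$ cells of size $\kappa$, so the regions exist.

Region $u$ starts at stage $u$. In phase $l<\Lambda$ it has a set $S_l$ of $M_l$ slots. It opens them in turn, and closes a slot once $\mm_s(y)>\theta\delta_l$ for all $y$ in its core. Let $k_l$ be the level of $\delta_l$; these levels are distinct. Let $\pi_l(x)$ be the supremum of $\mm_s(k_l\mid x)$ over the stages $s$ at which $x$ is in a slot of the region that is open in phase $l$. The \emph{load} of a slot $\sigma$ after phase $l$ is
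\[ \sum_{l'\le l}\sum_{x\in\sigma}\pi_{l'}(x)\le3L. \]
When phase $l$ ends, let $S_{l+1}$ consist of $M_{l+1}$ slots of $S_l$ with greatest load.

If all the phases ended, we would have
\[ \sum_y\mm(y)\ge\sum_{l<\Lambda}(M_l-M_{l+1})L\theta\delta_l=\Lambda(1-\theta)\theta^2>1. \]
So some slot stays open forever, in some phase $l$. Its core contains $y$ with $\mm(y)\le\theta\delta_l$. By Lemma~\ref{lem:slots}(ii), $\ud(y)\ge2^{u-1}(\uc(y)+\mm(y))$. As $u$ is arbitrary, $\ud$ is not $O(\uc+\mm)$.

Phase $l$ raises the average load on $S_l$ by $M_l^{-1}\sum_x\pi_l(x)$, and passing to $S_{l+1}$ does not lower the average. So these increments, including the one for the unfinished phase, add up to at most $3L$. Hence the left-c.e.\ function $f(x)=\sum_l\delta_l\pi_l(x)$ has sum at most $3\cdot2^{-u}$ on region $u$. By the coding theorem, $f=O(\mm)$. If $x$ is in a slot that stays open in phase $l$, then $2^{-k_l}\mm(k_l\mid x)\le f(x)$, so $\delta_l=O(2^{-\KK(x)})$ by Lemma~\ref{lem:eta}. By Lemma~\ref{lem:slots}(iii), $\ud=O(\uc+2^{-\KK})$. Thus $\cc\toce\dd$ by Theorem~\ref{thm:main}(i).
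\end{proof}

\end{document}
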